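\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\Sz{\mathcal S}
\def\PP{\mathcal P}
\def\KK{\mathcal K}
\def\db{\bar\partial}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Failure of the commutator theorem]
{Failure of the commutator theorem for Cauchy--Szeg\H{o} projections beyond minimal smoothness and finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a strongly pseudoconvex domain of class $C^2$ in $\C^n$, the Cauchy--Szeg\H o projection $\Sz$ is bounded on $L^p$ for $1<p<\infty$, and $[b,\Sz]$ is bounded for $b\in{\rm BMO}$ and compact for $b\in{\rm VMO}$. We show that all three statements fail on strongly pseudoconvex domains of class $C^{1,\omega}$, for every $n\ge2$ and every modulus of continuity $\omega$ weaker than Lipschitz. They also fail on $C^\infty$ pseudoconvex domains whose Levi form dominates any prescribed flat function. The failure persists when BMO is defined intrinsically, by the Poisson--Szeg\H o kernel of the domain. In particular, Hankel operators on these domains cannot be tested on reproducing kernels. In the converse direction, we give a real-algebraic domain of finite type in $\C^3$ and an explicit symbol outside the intrinsic BMO space whose commutator is bounded.
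\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Let $\Sz$ be the orthogonal projection of $L^2(\mathbb T)$ onto the Hardy space $H^2$. The theorems of Nehari \cite{N} and Fefferman show that the commutator $[b,\Sz]f=b\Sz f-\Sz(bf)$ is bounded exactly when $b\in{\rm BMO}$. Garsia observed that the BMO norm can be computed from Poisson integrals instead of averages over arcs (see \cite{Ga}). Equivalently, it is enough to test Hankel operators on reproducing kernels, as Bonsall \cite{Bo} showed.

Coifman, Rochberg and Weiss \cite{CRW} extended the commutator theorem to several variables, and Krantz and Li \cite{KL} proved it on smooth strongly pseudoconvex domains. For the Bergman projection see \cite{BBCZ,Li,HHLPW,Zi}.

We recall the two ways of defining BMO in $\C^n$. Let $D=\{\rho<0\}$ be a bounded domain of class $C^1$ with surface measure $\sigma$. Let $H^2(bD)$ be the closure in $L^2(bD)$ of the functions holomorphic in $D$ and continuous on $\overline D$. Let $\Sz$ be the orthogonal projection onto $H^2(bD)$, and let $S(\zeta,a)$ be its kernel. The nonisotropic balls and the Poisson--Szeg\H o measures are
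\begin{gather*}
B(\zeta,r)=\{\zeta'\in bD:\ |\zeta'-\zeta|<r,\ |\operatorname{Im}\langle\partial\rho(\zeta),\zeta'-\zeta\rangle|<r^2\},\quad \zeta\in bD,\\
d\PP_a=|k_a|^2d\sigma,\qquad k_a=S(\cdot,a)/S(a,a)^{1/2},\quad a\in D.
\end{gather*}
For $b\in L^2(bD)$ put
$$
\|b\|_{\mathcal B}^2=\sup_{B}\inf_{c\in\C}\frac1{\sigma(B)}\int_B|b-c|^2d\sigma,
\qquad
\|b\|_{\PP}^2=\sup_{a\in D}\inf_{c\in\C}\int_{bD}|b-c|^2d\PP_a .
$$
These seminorms define the spaces ${\rm BMO}_{\mathcal B}$ and ${\rm BMO}_{\PP}$, normed by adding $\|b\|_{L^2}$. The closures of $C(bD)$ in them are denoted by ${\rm VMO}_{\mathcal B}$ and ${\rm VMO}_{\PP}$.

On smooth strongly pseudoconvex domains the two definitions agree, by the kernel asymptotics of \cite{F,BMS}. The second one is Garsia's definition. It involves no choice of geometry, so it is the natural candidate on a general domain. Since $[b,\Sz]k_a=(I-\Sz)((b-c)k_a)$, we always have
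\begin{equation}\label{rkt}
\sup_{a\in D}\|[b,\Sz]k_a\|_{L^2}\le\|b\|_\PP .
\end{equation}

Lanzani and Stein \cite{LS} developed the $L^p$ theory for boundaries of class $C^2$. Duong, Lacey, Li, Wick and Wu \cite{DLLWW} characterised the bounded and the compact commutators of the Lanzani--Stein Cauchy integrals, and Duong, Lanzani, Li and Wick \cite{DLLW} passed from these integrals to $\Sz$. The results include the following.

\smallskip
\noindent{\bf Theorem A} (\cite{LS,DLLW}){\bf.} {\it Let $D\subset\C^n$, $n\ge2$, be a bounded strongly pseudoconvex domain of class $C^2$, and let $1<p<\infty$. Then $\Sz$ is bounded on $L^p(bD)$. The commutator $[b,\Sz]$ is bounded on $L^p(bD)$ if $b\in{\rm BMO}_{\mathcal B}$, and compact if $b\in{\rm VMO}_{\mathcal B}$.}
\smallskip

Two questions remain. Is the smoothness in Theorem A really needed for $\Sz$? The counterexamples in \cite{LS2} concern the Cauchy--Leray integral, which is built from two derivatives of $\rho$, whereas $\Sz$ is not. And does the commutator theorem, in its intrinsic form, hold on all smooth pseudoconvex domains?

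Our main results answer both questions. We call a $C^1$ domain \emph{strongly pseudoconvex} if it has a $C^1$ defining function $\rho$ such that $\rho-c|\cdot|^2$ is plurisubharmonic near $\overline D$ for some $c>0$.

\begin{theorem}\label{rough}
Let $n\ge2$, and let $\omega$ be a concave modulus of continuity with $\omega(t)/t\to\infty$ as $t\to0$. There is a bounded strongly pseudoconvex domain $D\subset\C^n$, whose defining function lies in $C^{1,\omega}$ and in $W^{2,q}$ for all $q<\infty$, with the following properties.

$(1)$ There is a real $b\in{\rm VMO}_\PP\cap{\rm VMO}_{\mathcal B}$ such that $[b,\Sz]$ is unbounded on $L^2(bD)$.

$(2)$ There is a real $b\in L^\infty\cap{\rm VMO}_\PP\cap{\rm VMO}_{\mathcal B}$ such that $[b,\Sz]$ is not compact on $L^2(bD)$.

$(3)$ For $1<p<\infty$, the projection $\Sz$ is bounded on $L^p(bD)$ only when $p=2$.

\noindent The domain can be taken arbitrarily close to the unit ball in $C^{1,\omega}$.
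\end{theorem}

On smooth pseudoconvex domains of finite type in $\C^2$, the projection $\Sz$ is still a Calder\'on--Zygmund operator \cite{NRSW}. An arbitrarily mild departure from finite type destroys the theory.

\begin{theorem}\label{smooth}
Let $n\ge2$, and let $\mathfrak f:[0,1]\to[0,1]$ satisfy $\mathfrak f(t)=O(t^N)$ as $t\to0$ for every $N$. There is a bounded pseudoconvex domain $D\subset\{(z,w)\in\C\times\C^{n-1}:|z|<1\}$ with $C^\infty$ boundary for which $(1)$, $(2)$ and $(3)$ hold. It is strongly pseudoconvex where $z\ne0$, and the smallest eigenvalue of its Levi form is at least $c\,\mathfrak f(|z|)$.
\end{theorem}

By \eqref{rkt}, the commutator in (1) is uniformly bounded on normalised reproducing kernels. So Bonsall's theorem fails on these domains as well.

Our domains are Hartogs domains $\{|w|^2<e^{-\varphi(z)}\}$. On them $\Sz$ is a direct sum of planar Bergman projections with weights $e^{-k\varphi}$ (see \cite{Lig,BS}). We concentrate $\Delta\varphi$ near the points of a fine lattice. Subharmonic weights with concentrated Laplacian were used against $L^p$ estimates for $\db$ and $\db_b$ by Forn\ae ss and Sibony \cite{FS} and by Berndtsson \cite{Be}. The special role of integer masses, an Aharonov--Bohm effect, appears in the work of Christ and Fu \cite{CF}. Statement (3) is in the spirit of these papers. Statements (1) and (2) need a further mechanism.

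For a small proportion of the frequencies $k$, the mass of $k\varphi$ at each lattice point is just below an integer. Each lattice point then carries a function that is almost in the Hardy space. A sum of these functions with random signs is still almost in the Hardy space, but their sum with equal signs is not. A symbol that changes the signs therefore has a large commutator.

The main work is to prove that \emph{no} Poisson--Szeg\H o measure detects this symbol. Each $\PP_a$ averages over the frequencies. We show that the average either almost misses the support of the symbol, or concentrates near one lattice point, on a set where the symbol is almost constant.

We also consider the converse half of the commutator theorem. It fails already on a real-algebraic domain.

\begin{theorem}\label{finite}
Let
$$D=\{(z_1,z_2,w)\in\C^3:\ |w|^2+|z_1|^{12}+|z_2|^{12}+|z_1|^6|z_2|^4<1\},$$
a smooth pseudoconvex domain of finite type, and let
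$b=\log\big(1+\big|\log(|z_1|^6/|z_2|^4)\big|\big)$.
Then $b\in L^2(bD)$ and $[b,\Sz]$ is bounded on $L^2(bD)$, but $b\notin{\rm BMO}_\PP$.
\end{theorem}

\begin{remark}
Pseudoconvex domains satisfying $(3)$ were first constructed by Munasinghe and Zeytuncu \cite{MZ}; theirs are neither smooth nor strongly pseudoconvex. We do not treat the borderline class $C^{1,1}$. We also do not decide whether $b\in{\rm BMO}_\PP$ implies boundedness of $[b,\Sz]$ on every domain of finite type when $n\ge3$.
\end{remark}

\begin{remark}\label{remB}
Theorems \ref{rough} and \ref{smooth} have counterparts for the Bergman projection, on the same domains and with the same symbols. We explain this in the last section.
\end{remark}

Section 2 contains the proofs of Theorems \ref{rough} and \ref{smooth}, and Section 3 that of Theorem \ref{finite}. Section 4 treats the Bergman projection.

We write $f\lesssim g$ if $f\le Cg$ with $C$ independent of the main parameters, and $f\approx g$ if $f\lesssim g\lesssim f$. The disc with centre $z$ and radius $r$ is $\Delta(z,r)$, and $\D=\Delta(0,1)$. For $b\in L^2$, boundedness of $[b,\Sz]$ means boundedness of the form $\langle b\Sz F,G\rangle-\langle bF,\Sz G\rangle$, defined for $F,G\in L^\infty$.

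\section{The Cauchy--Szeg\H o projection for Hartogs domains in $\C^n$}

\subsection{Preliminaries}
Let $u$ be a real $C^1$ function near $\overline\D$ such that $\varphi=u-\log(1-|z|^2)$ is subharmonic in $\D$. We consider
$$D=\{(z,w)\in\D\times\C^{n-1}:|w|^2<e^{-\varphi(z)}\},\qquad \rho=|z|^2+e^{u(z)}|w|^2-1 .$$
Then $\nabla\rho\ne0$ on $bD$. Until Subsection \ref{end}, implicit constants depend only on $n$ and on a bound for $\|u\|_{C^1(\overline\D)}$.

Parametrise $bD\setminus\{w=0\}$ by $w=e^{-\varphi(z)/2}\theta$ with $|\theta|=1$. Then
$$d\sigma=e^{-(n-2)\varphi}J\,dA(z)\,d\theta,\qquad J=\big(e^{-\varphi}+\tfrac14|\nabla e^{-\varphi}|^2\big)^{1/2}\approx1 .$$
For $k\ge n-2$, let $P_k$ be the orthogonal projection of $L^2(\D,e^{-k\varphi}J\,dA)$ onto its holomorphic subspace $A_k$, and let $K_k$ be the kernel of $P_k$. The weight is comparable to $(1-|z|^2)^k$, so polynomials are dense in $A_k$.

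Expanding in $w$, we see that $H^2(bD)$ is spanned by the products $f(z)q(w)$, where $f\in A_k$ and $q$ is a homogeneous polynomial of degree $k-n+2$. For such $q$ and any $f\in L^2(\D,e^{-k\varphi}J\,dA)$,
\begin{equation}\label{lift}
\Sz(fq)=(P_kf)\,q .
\end{equation}
These polynomials $q$ form a space of dimension $\binom k{n-2}$. Hence, for $a=(z,w)$ with $w\ne0$ and for $H\ge0$ depending only on the first variable,
\begin{equation}\label{mix0}
\int H\,d\PP_a=\frac{\sum_k\binom k{n-2}|w|^{2k}\int_\D H\,|K_k(\cdot,z)|^2e^{-k\varphi}J\,dA}{\sum_k\binom k{n-2}|w|^{2k}K_k(z,z)} .
\end{equation}

We use two standard facts. The first is H\"ormander's estimate \cite[Lemma 4.4.1]{H}, extended to nonsmooth weights by the usual regularisation. The second holds because $\Theta$ differs from a harmonic function by $O(1)$ on the disc.

\begin{lemma}\label{std}
Let $\Theta$ be subharmonic on a plane domain $\Omega$.

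{\rm(i)} Suppose that $g$ is smooth and compactly supported in an open subset of $\Omega$ on which $\Theta_{z\bar z}\ge c>0$. Then $\db v=g$ has a solution with $\int_\Omega|v|^2e^{-\Theta}\le c^{-1}\int_\Omega|g|^2e^{-\Theta}$.

{\rm(ii)} If $\Theta_{z\bar z}\lesssim r^{-2}$ on $\Delta(z,r)$ and $F$ is holomorphic there, then
$|F(z)|^2e^{-\Theta(z)}\lesssim r^{-2}\int_{\Delta(z,r)}|F|^2e^{-\Theta}$.
\end{lemma}

Finally, let $G_r(z)=\log|z|^2$ for $|z|\ge r$, and $G_r(z)=\log r^2+|z|^2/r^2-1$ for $|z|\le r$. Then $(G_r)_{z\bar z}=r^{-2}1_{\Delta(0,r)}$.

\subsection{A periodic model}
Let $X$ be a large integer and put $L=R=X^2$. The symbol $o(1)$ refers to $X\to\infty$, uniformly in all other parameters.

Let $\Lambda=3(\mathbb Z+i\mathbb Z)$, and let $U_\lambda=\Delta(\lambda,1)$ for $\lambda\in\Lambda$. The \emph{depth} of a point is
$$x=x(z)=\log|z-\lambda|^{-2}\quad\text{on }U_\lambda,\qquad x=0\quad\text{outside }\textstyle\bigcup_\lambda U_\lambda .$$
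We write $\bar x=\min(x,L)$.

Let $\vartheta$ be the Weierstrass sigma function of $\Lambda$, and let $\kappa=\pi/9$. It is classical that $|\vartheta|^2e^{-\kappa|z|^2}$ is $\Lambda$-periodic (see \cite{SW}). Therefore
\begin{equation}\label{sigma}
|\vartheta(z)|^2\approx e^{\kappa|z|^2-x(z)} .
\end{equation}
Fix a smooth radial subharmonic function $\ell$ equal to $\log|z|^2$ for $|z|\ge1$. Put $\ell_L(z)=\ell(e^{L/2}z)-L$ and
$$\Phi(z)=\frac{|z|^2}X+\log|\vartheta(z)|^2+\sum_{\lambda\in\Lambda}\big(\ell_L(z-\lambda)-\log|z-\lambda|^2\big).$$
The sum is nonnegative and vanishes where $x\le L$. The function $\Phi$ is smooth, and $\Phi=(\kappa+1/X)|z|^2-\bar x+O(1)$. Moreover
\begin{equation}\label{curv}
1/X\le\Phi_{z\bar z}\lesssim e^L,\qquad \Phi_{z\bar z}=1/X\quad\text{where }x\le L .
\end{equation}

\begin{definition}\label{model}
We say that $\varphi$ \emph{contains the model of size $X$} on a disc $Q=\Delta(z_0,rR)\subset\Delta(0,1/2)$ if the following hold.

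$\mathfrak a)$ There is an integer $m\ge X^3$, divisible by $X$, such that $m\varphi(z_0+rz)-\Phi(z)$ is harmonic for $|z|<R$.

$\mathfrak b)$ $\sup_QJ\le(1+1/X)\inf_QJ$.
\end{definition}

Nothing is assumed about $\varphi$ outside $Q$ beyond our standing hypotheses. Both Theorems \ref{rough} and \ref{smooth} will follow from the next statement.

\begin{proposition}\label{key}
Suppose that $\varphi$ contains the model of size $X$ on $Q$, with $X$ large. Then there is a real $b\in C_c^\infty(Q)$ with $|b|\le1$, regarded also as a function on $bD$, such that the following hold.

{\rm(a)} There are nonzero bounded functions $F,G$ on $bD$, supported over $Q$, with $\Sz G=0$ and $|\langle b\Sz F,G\rangle|\gtrsim\|F\|_{L^2}\|G\|_{L^2}$.

{\rm(b)} $\|\Sz\|_{L^p\to L^p}\ge c_p\,e^{X(1/2-1/p)}$ for $2<p<\infty$.

{\rm(c)} $\|b\|_\PP+\|b\|_{{\rm BMO}(\C)}=o(1)$.
\end{proposition}

For the proof we rescale so that $Q=\Delta(0,R)$. We write $\Psi(z)=m\varphi(z_0+rz)$, and we normalise $J$ so that $1\le J\le1+1/X$ on $Q$. We index the spaces by
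$$\tau=k/m\in T=\{k/m:k\ge n-2\}.$$
Thus $A_\tau$, $P_\tau$, $K_\tau$ and $\|\cdot\|$ refer to the measure $e^{-\tau\Psi}J\,dA$.

On $Q$ we have $\Psi=\Phi+2\operatorname{Re}h$ with $h$ holomorphic. When we write down an explicit function on a subset of $Q$, we suppress the factor $e^{\tau h}$ and use the weight $e^{-\tau\Phi}$. Harmonic terms of the weight on a single $U_\lambda$ are removed in the same way.

For fixed $z$ put
$$\widetilde K_\tau=K_\tau(\cdot,z)e^{-\tau\Psi(z)/2},\qquad \KK_\tau(z)=\|\widetilde K_\tau\|^2,\qquad
d\mu_\tau=\frac{|\widetilde K_\tau|^2e^{-\tau\Psi}J\,dA}{\KK_\tau(z)} .$$
Then $\KK_\tau(z)$ is the supremum of $|F(z)|^2e^{-\tau\Psi(z)}$ over the unit ball of $A_\tau$.

Given $a=(z,w)\in D$ with $w\neq0$, define $y>0$ by $|w|^{2m}=e^{-\Psi(z)-y}$. By \eqref{mix0}, the marginal of $\PP_a$ in the first variable is
\begin{equation}\label{mix}
\frac{\sum_TW(\tau)\mu_\tau}{\sum_TW(\tau)},\qquad W(\tau)=c(\tau)e^{-\tau y}\KK_\tau(z).
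\end{equation}
Here $c(\tau)=m^{2-n}\binom{m\tau}{n-2}$ is nondecreasing, and $c(\tau)\approx\tau^{n-2}$ for $\tau\ge1/4$.

To define the symbol, take a smooth $\beta:[0,\infty)\to[0,1]$ that equals $1$ on $[X^{0.99},X^{1.01}]$, is supported in $[X^{0.98},X^{1.02}]$, and satisfies $|x\beta'(x)|\lesssim1/\log X$. Let $\Gamma=\Lambda\cap\Delta(0,\sqrt X)$, so that $\#\Gamma\approx X$. Put
\begin{equation}\label{symbol}
b=\sum_{\lambda\in\Gamma}\varepsilon_\lambda\,\beta(x)\,1_{U_\lambda},\qquad
E=\bigcup_{\lambda\in\Gamma}\{\zeta\in U_\lambda:X^{0.98}\le x(\zeta)\le X^{1.02}\}.
\end{equation}
The signs $\varepsilon_\lambda=\pm1$ will be chosen later. Note that $b$ is supported in $E$.

\subsection{Estimates near a lattice point}
On $U_\lambda$ the weight $\Psi$ differs by a harmonic function from $-s(x)$, where
$$s(x)=-\ell_L(z-\lambda)-e^{-x}/X .$$
The function $s$ is concave and increasing. It satisfies $s(x)=x-e^{-x}/X$ for $x\le L$, and in general $s\le x$, $s=\bar x+O(1)$ and $s'\le1+1/X$.

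The monomials $(z-\lambda)^{N-1}$, $N\ge1$, form an orthogonal basis of the \emph{local space} of holomorphic functions in $L^2(U_\lambda,e^{\tau s}dA)$. They remain orthogonal on every annulus centred at $\lambda$. Under the $N$th normalised monomial, the depth has the probability density
$$p_{N,\tau}(x)=e^{-Nx+\tau s(x)}/Z_N(\tau),\qquad x>0 .$$
We write $\mathbb P_{N,\tau}$ and $\mathbb E_{N,\tau}$ for the corresponding probability and expectation.

This density is log-concave, and hence so is its tail function. Consequently
\begin{equation}\label{lc}
\mathbb P_{N,\tau}(x\ge A)^{d/A}\le\mathbb P_{N,\tau}(x\ge d),\qquad 0<d\le A .
\end{equation}
Since $\theta(1-\theta^{d/A})\le(d/A)\,\theta\log(1/\theta)\le d/A$ for $0<\theta\le1$, it follows that
\begin{equation}\label{lc2}
\mathbb P_{N,\tau}(x\le d)\,\mathbb P_{N,\tau}(x\ge A)\le d/A\qquad\text{for all }d,A>0 .
\end{equation}
If $\tau<1/2$, then $(\log p_{N,\tau})'\le-1/3$, and so
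\begin{equation}\label{small}
\mathbb P_{N,\tau}(x\ge A)\le e^{-A/3}.
\end{equation}

The first lemma says that averaging over $\tau$ localises the depth.

\begin{lemma}\label{radial}
Let $N\ge1$ and $X^{1/10}\le t<\sup s$. Let $\nu$ be the average of the laws $\mathbb P_{N,\tau}$, $\tau\in T$, with weights proportional to $W_N(\tau)=c(\tau)e^{\tau t}/Z_N(\tau)$. Then for $M\ge1$,
$$\nu(x\le t/M)\lesssim M^{-1/4},\qquad\text{and}\qquad \nu(x\ge Mt)\lesssim M^{-1}\quad\text{if }Mt\le L .$$
\end{lemma}

\begin{proof}
The weights are summable because $t<\sup s$. We may assume that $M$ is large. Note that $m\ge t$.

Put $d=t/M$ and $\theta=M^{-1/4}$, and choose $\delta\in m^{-1}\mathbb Z$ with $\theta^2/d\le\delta\le2\theta^2/d$. Call $\tau$ bad if $\mathbb P_{N,\tau}(x\le d)\ge\theta$. For bad $\tau$, \eqref{lc} gives $\mathbb P_{N,\tau}(x\ge A)\le e^{-\theta A/d}$ for $A\ge d$. Hence
$$\frac{Z_N(\tau+\delta)}{Z_N(\tau)}=\mathbb E_{N,\tau}e^{\delta s}\le\mathbb E_{N,\tau}e^{\delta x}\le2 .$$
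Since $\delta t\ge\sqrt M$, we get $W_N(\tau)\le2e^{-\sqrt M}W_N(\tau+\delta)$. So the bad $\tau$ carry at most the fraction $2e^{-\sqrt M}$ of the total weight. This proves the first estimate.

For the second, choose $\delta\in m^{-1}\mathbb Z$ with $1/t\le\delta\le2/t$. For $\tau\ge1/2$,
$$\frac{W_N(\tau)}{W_N(\tau-\delta)}\lesssim\mathbb E_{N,\tau}e^{-\delta s}\lesssim\mathbb E_{N,\tau}e^{-\delta x}+e^{-M}.$$
Integrating \eqref{lc2} in $d$ against $\delta e^{-\delta d}$ gives
$\mathbb E_{N,\tau}e^{-\delta x}\cdot\mathbb P_{N,\tau}(x\ge Mt)\le1/M$. Thus
$$W_N(\tau)\,\mathbb P_{N,\tau}(x\ge Mt)\lesssim M^{-1}W_N(\tau-\delta).$$
We sum this over $\tau\ge1/2$, and use \eqref{small} for $\tau<1/2$.
\end{proof}

The next lemma says that a local holomorphic function with little mass at depth $x\le1$ is close to a global one. For one lattice point the loss is only $\log X$, although the curvature may be as small as $1/X$. Functions are extended by zero.

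\begin{lemma}\label{ext}
{\rm(i)} If $\tau\in T$, $|\lambda|\le R/2+1$, and $f$ belongs to the local space on $U_\lambda$, then
$\|(I-P_\tau)f\|^2\lesssim\log X\,\|f1_{\{x\le1\}}\|^2$.

{\rm(ii)} If $\tau\ge X$ and $f$ is holomorphic and square integrable on $\bigcup_{\lambda\in\Gamma}U_\lambda$, then
$\|(I-P_\tau)f\|\lesssim\|f1_{\{x\le1\}}\|$.
\end{lemma}

\begin{proof}
For $\tau<1/2$, (i) follows from \eqref{small}. Let $\tau\ge1/2$, and let $\chi$ be a fixed smooth function of the depth that vanishes for $x\le1/2$ and equals $1$ for $x\ge1$. The weight
$$\Theta(z)=\tau\Psi(z)+\frac{G_1(z-\lambda)-G_X(z-\lambda)}{\log X}$$
differs from $\tau\Psi$ by $O(1)$. By \eqref{curv} it is subharmonic, and $\Theta_{z\bar z}\ge1/\log X$ on $U_\lambda$. Lemma \ref{std}(i) gives $v$ with $\db v=f\db\chi$ and $\|v\|^2\lesssim\log X\,\|f1_{\{x\le1\}}\|^2$. Since $\chi f-v\in A_\tau$, this proves (i).

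For (ii) we argue in the same way with $\Theta=\tau\Psi$, which satisfies $\Theta_{z\bar z}\ge1$ on $Q$.
\end{proof}

\subsection{Lower bounds for $[b,\Sz]$ and $\Sz$}
In this subsection $\tau=1-1/X$, which belongs to $T$.

\begin{proof}[Proof of {\rm(a)} in Proposition \ref{key}]
For $\lambda\in\Gamma$ let $f_\lambda=\vartheta(z)(z-\lambda)^{-1}1_{U_\lambda}$. Where $x\le L$, \eqref{sigma} and $|z|\lesssim\sqrt X$ give
$$|f_\lambda|^2e^{-\tau\Phi}=e^x|\vartheta|^{2/X}e^{-\tau|z|^2/X}\approx e^xe^{-x/X}\quad\text{on }U_\lambda.$$
Where $x>L$ the upper bound remains valid. Area measure on $U_\lambda$ corresponds to $\pi e^{-x}dx$. Therefore
$$\|f_\lambda\|^2\approx X,\qquad\|(1-\beta)f_\lambda\|^2\lesssim X^{0.99},\qquad\|(I-P_\tau)f_\lambda\|^2\lesssim\log X,$$
the last by Lemma \ref{ext}(i).

Averaging over all choices of signs, we find $\varepsilon_\lambda$ such that $f=\sum_\Gamma\varepsilon_\lambda f_\lambda$ satisfies $\|(I-P_\tau)f\|^2\lesssim X\log X$. These are the signs we use in \eqref{symbol}. With $f_+=\sum_\Gamma f_\lambda$ we have $bf=\beta f_+$, and so
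\begin{equation}\label{bf}
\|f\|\approx X,\qquad\|bP_\tau f-f_+\|=o(X).
\end{equation}

Next we construct a function orthogonal to $A_\tau$ that correlates with $f_+$. Let $\chi_1$ be a cutoff equal to $1$ on $\Delta(0,2\sqrt X)$ and supported in $\Delta(0,3\sqrt X)$, with $|\nabla\chi_1|\lesssim X^{-1/2}$. Let $\chi_2$ be a cutoff in the depth, equal to $1$ for $x\le X$ and to $0$ for $x\ge2X$, with $|\chi_2'(x)|\lesssim1/X$. Then $\alpha=\chi_1\chi_2/\vartheta$ belongs to $C_c^\infty(Q)$.

Put $g=\overline{\db\alpha}\,e^{\tau\Phi}/J$. Then $\langle H,g\rangle=\int H\,\db\alpha\,dA$ for all $H$, so $P_\tau g=0$. On the support of $\alpha$ we have $|\vartheta|^{-2}e^{\tau\Phi}\approx e^{x/X}\approx1$. Hence
$$\|g\|^2\lesssim\int|\nabla\chi_1|^2dA+X\int_0^\infty|\chi_2'(x)|^2dx\lesssim1 .$$
By the Cauchy--Pompeiu formula,
$$\langle f_+,g\rangle=\sum_{\lambda\in\Gamma}\int_{U_\lambda}\frac{\db\chi_2}{z-\lambda}\,dA=\pi\,\#\Gamma\approx X .$$
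Together with \eqref{bf} this gives $|\langle bP_\tau f,g\rangle|\gtrsim X\gtrsim\|f\|\,\|g\|$. By \eqref{lift} we may take $F=fq$ and $G=gq$.
\end{proof}

\begin{proof}[Proof of {\rm(b)} in Proposition \ref{key}]
Let $e_1$ be the first normalised monomial on $U_0$. Its depth has density $p_{1,\tau}\approx X^{-1}e^{-x/X}$ on $[0,L]$. Lemma \ref{ext}(i) gives $\|P_\tau(e_1/J)-e_1\|=o(1)$.

Let $E_1$ and $E_2$ be the parts of $U_0$ where $X\le x\le2X$ and $3X\le x\le4X$, respectively. The projection of $e_11_{E_1}$ onto the local space is $\theta e_1$ with $\theta\approx1$. So $f=e_11_{E_1}/J$ satisfies $P_\tau f=\theta P_\tau(e_1/J)$, and therefore $\|1_{E_2}P_\tau f\|\gtrsim1$.

The area of $E_2$ is $\lesssim e^{-3X}$, while $\|f\|\lesssim1$ and $|f|^2e^{-\tau\Psi}\lesssim e^{2X}$. H\"older's inequality now yields
$$\|(P_\tau f)e^{-\tau\Psi/2}\|_{L^p(Q,dA)}\gtrsim e^{3X(\frac12-\frac1p)},\qquad
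\|fe^{-\tau\Psi/2}\|_{L^p(Q,dA)}\lesssim e^{2X(\frac12-\frac1p)} .$$
The $L^p(bD)$ norm of a product $H(z)q(w)$ splits into a factor in $z$ and a factor in $\theta$. Since $\varphi$ is bounded on $Q$, the claim follows from \eqref{lift}.
\end{proof}

\subsection{The mean oscillation of the symbol}
We first estimate the kernels on the diagonal.

\begin{lemma}\label{diag}
Let $|z|\le R/2$ and $x=x(z)$.

{\rm(i)} We have $\KK_\tau(z)\lesssim(1+\tau)e^{\min(\tau,1)\bar x}$. If $x\le L-2$, then also $\KK_\tau(z)\lesssim e^x+\tau/X$.

{\rm(ii)} Let $\tau=N-\gamma$, where $N\ge1$ is an integer and $1/X\le\gamma\le1/2$. If $x\le L$ or $N=1$, then $\KK_\tau(z)\gtrsim\gamma e^{(1-\gamma)\bar x}$. If $x\le L$ and $\gamma\ge1/4$, then $\KK_\tau(z)\gtrsim\tau/X$.
\end{lemma}

\begin{proof}
(i) On $\Delta(z,e^{-\bar x/2}/2)$ we have $\Phi_{z\bar z}\lesssim e^{\bar x}$, and $\Phi_{z\bar z}=1/X$ there if $x\le L-2$. Lemma \ref{std}(ii) with $r^{-2}=4(1+\tau)e^{\bar x}$, respectively $r^{-2}=4(e^x+\tau/X)$, gives the bounds $(1+\tau)e^{\bar x}$ and $e^x+\tau/X$.

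It remains to treat $\tau\le1$ and $x\ge1$. Then $\Delta(z,1/4)$ lies in some $U_\lambda$, where $e^{\tau s}\gtrsim1$. The unweighted mean value inequality gives $\KK_\tau(z)\lesssim e^{\tau s(x)}\lesssim e^{\tau\bar x}$.

(ii) Put $A=\kappa(1-\gamma)+\tau/X\gtrsim1$ and
$$F(\zeta)=\vartheta(\zeta)^{N-1}\exp\big(A\bar z\zeta-A|z|^2/2\big).$$
By \eqref{sigma},
$$|F(\zeta)|^2e^{-\tau\Phi(\zeta)}\lesssim e^{(1-\gamma)x(\zeta)-A|\zeta-z|^2},\qquad
|F(z)|^2e^{-\tau\Phi(z)}\approx e^{(1-\gamma)\bar x},$$
the latter if $x\le L$ or $N=1$. The integral of the first right-hand side is $\lesssim1/\gamma$. If $\gamma\ge1/4$, it is also $\lesssim A^{-1}e^{(1-\gamma)x(z)}$. Indeed, $e^{(1-\gamma)x}\approx\operatorname{dist}(\cdot,\Lambda)^{-2(1-\gamma)}$, and the average of this function over any disc centred at $z$ is at most a constant times its value at $z$.

Both estimates follow once $F$ is corrected to an element of $A_\tau$. Let $\chi\in C_c^\infty(Q)$ be a cutoff equal to $1$ on $\Delta(0,3R/4)$, with $|\nabla\chi|\le1$. By Lemma \ref{std}(i) and \eqref{curv} we can solve $\db v=F\db\chi$ with $\|v\|^2\lesssim X^2e^{-AR^2/32}$. The function $v$ is holomorphic on $\Delta(z,1)$, so the proof of (i) gives
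$$|v(z)|^2e^{-\tau\Psi(z)}\lesssim(1+\tau)e^L\|v\|^2 .$$
Since $L=R=X^2$ and $\tau\le XA$, this quantity and $\|v\|^2$ are both $o(1/A)$. Thus $\chi F-v\in A_\tau$ has the required value at $z$ and the required norm.
\end{proof}

Call $\tau$ \emph{resonant} if its distance to $\{1,2,3,\dots\}$ is at most $X^{-0.9}$.

\begin{lemma}\label{mass}
{\rm(i)} If $\tau\le X^2$ is not resonant, then $\mu_\tau(E)=o(1)$ for every $z$.

{\rm(ii)} If $|z|\ge R/2$, then $\mu_\tau(E)=o(1)$ for every $\tau$.

{\rm(iii)} If $\tau\ge X^2$, $|z|\le R/2$ and $x=x(z)\le X^{1/10}+2$, then
$$\KK_\tau(z)\mu_\tau(E)\lesssim X^{-0.88}(e^x+\tau/X).$$
\end{lemma}

\begin{proof}
(i) We have $|K_\tau(\zeta,z)|^2\le K_\tau(\zeta,\zeta)K_\tau(z,z)$, and $K_\tau(\zeta,\zeta)$ is at most the kernel of the local space. Hence
$$\mu_\tau(E)\lesssim X\sum_{N\ge1}\mathbb P_{N,\tau}(X^{0.98}\le x\le X^{1.02}).$$
On $[\sqrt X,L]$ we have $(\log p_{N,\tau})'=\tau-N+O(Xe^{-\sqrt X})$. This has constant sign and modulus at least $|\tau-N|/2$. Translating the interval by $X^{0.98}/2$ in the direction in which $p_{N,\tau}$ increases, we bound the $N$th term by $\exp(-|\tau-N|X^{0.98}/4)$. So $\mu_\tau(E)\lesssim X\exp(-X^{0.08}/4)$.

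(ii) By (i) we may assume that $\tau\ge1/2$. Let $f=\widetilde K_\tau/\|\widetilde K_\tau\|$. Let $\chi\ge0$ be a cutoff equal to $1$ on $\Delta(0,R/8)$ and supported in $\Delta(0,R/4)$, with $|\nabla\chi|\lesssim1/R$. The weight
$$\Theta(\zeta)=\tau\Psi(\zeta)+\log|\zeta-z|^2-G_{R/4}(\zeta)$$
is subharmonic, and $\Theta_{\zeta\bar\zeta}\ge1/(4X)$ on $\Delta(0,R/4)$. The factor $e^{G_{R/4}(\zeta)}|\zeta-z|^{-2}$ is $\gtrsim R^2/|z|^2$ everywhere, and is $\approx R^2/|z|^2$ on that disc.

Lemma \ref{std}(i) therefore gives $v$ with $\db v=f\db\chi$ and $\|v\|^2\lesssim X/R^2$. The singularity of the weight forces $v(z)=0$. So $\chi f-v\in A_\tau$ vanishes at $z$, and hence is orthogonal to $f$. It follows that
$$\mu_\tau(E)\le\langle\chi f,f\rangle=\langle v,f\rangle=o(1).$$

(iii) By duality, $\KK_\tau(z)\mu_\tau(E)$ is the supremum of $|P_\tau g(z)|^2e^{-\tau\Psi(z)}$ over all $g$ supported in $E$ with $\|g\|\le1$. Fix such a $g$. On each $U_\lambda$, $\lambda\in\Gamma$, let $f$ be the projection of $gJ$ onto the local space. Then $P_\tau g=P_\tau(f/J)$ and $\|f\|\lesssim1$.

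Put $d=X^{1/10}+4$. The monomials are orthogonal on $E\cap U_\lambda$ and on $\{x\le d\}\cap U_\lambda$. Therefore \eqref{lc2} gives
$$\|f1_{\{x\le d\}}\|^2\lesssim\sup_N\mathbb P_{N,\tau}(x\le d)\,\mathbb P_{N,\tau}(x\ge X^{0.98})\lesssim X^{-0.88}.$$
By Lemma \ref{ext}(ii) and $|J-1|\le1/X$, the same bound holds for $\|P_\tau g-f\|^2$. It thus holds for $\|1_{\{x\le d\}}P_\tau g\|^2$. Now apply Lemma \ref{std}(ii) with $r^{-2}=4(e^x+\tau/X)$; the depth is at most $d$ on $\Delta(z,r)$.
\end{proof}

\begin{proof}[Proof of {\rm(c)} in Proposition \ref{key}]
We begin with the planar norm, which is invariant under rescaling. On a disc of radius at most $1$, Poincar\'e's inequality bounds the mean square oscillation of $b$ by $C\int\beta'(x)^2dx=o(1)$. In a larger disc the set $E$ has relative area $\lesssim e^{-X^{0.98}}$. So $\|b\|_{{\rm BMO}(\C)}=o(1)$.

Now let $a=(z,w)\in D$. By continuity we may assume that $w\ne0$. If $|z|\ge R/2$, then $\PP_a(E)=o(1)$ by \eqref{mix} and Lemma \ref{mass}(ii), and we take $c=0$. Suppose that $|z|<R/2$, and put
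$$t=s(x(z))-y .$$

\smallskip
Case 1: $t\ge X^{1/10}$.

Then $z$ lies in some $U_\lambda$. Let $g_\tau$ be the reproducing kernel at $z$ of the local space on $U_\lambda$, normalised in the same way as $\widetilde K_\tau$ and extended by zero. Then $\widetilde K_\tau=P_\tau(g_\tau/J)$. For a family $g=(g_\tau)$ write
$$\tn{g}^2=\sum_Tc(\tau)e^{-\tau y}\|g_\tau\|^2 .$$
By \eqref{mix}, $\int|b-c|^2d\PP_a=\tn{(b-c)\widetilde K}^2/\tn{\widetilde K}^2$.

Expand $g_\tau$ in monomials. For every function $H\ge0$ of the depth we obtain
$$\sum_Tc(\tau)e^{-\tau y}\int_{U_\lambda}H|g_\tau|^2e^{-\tau\Psi}dA
=\frac1\pi\sum_{N\ge1}|z-\lambda|^{2N-2}\sum_TW_N(\tau)\,\mathbb E_{N,\tau}H .$$
So the distribution of the depth under $g$ is a convex combination of the measures $\nu$ of Lemma \ref{radial}, up to the factor $J$.

Lemma \ref{radial} with $M=t$ gives $\tn{g1_{\{x\le1\}}}^2\lesssim X^{-1/40}\tn g^2$. By Lemma \ref{ext}(i),
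\begin{equation}\label{close}
\tn{\widetilde K-g}=o(\tn g).
\end{equation}
If $\lambda\notin\Gamma$, then $bg=0$ and we take $c=0$. If $\lambda\in\Gamma$, we take $c=\varepsilon_\lambda\beta(t)$ and apply Lemma \ref{radial} with $M=\log X$. Outside a set of relative mass $o(1)$, the following holds.
\begin{itemize}
\item If $t\le X^{3/2}$, then $t/M\le x\le Mt$, so $|\beta(x)-\beta(t)|\lesssim\log M/\log X$.
\item If $t>X^{3/2}$, then $x\ge t/M$, so $\beta(x)=\beta(t)=0$.
\end{itemize}
In every case $\tn{(b-c)g}=o(\tn g)$. By \eqref{close}, $\int|b-c|^2d\PP_a=o(1)$.

\smallskip
In the remaining cases we show that $\PP_a(E)=o(1)$, so that $c=0$ works. Write $\sum'=m^{-1}\sum$. Let $T^*$ be the set of $\tau\in T$ that are resonant or exceed $X^2$. By Lemma \ref{mass}(i), it is enough to prove that
\begin{equation}\label{goal}
{\sum_{T^*}}'W(\tau)\mu_\tau(E)=o\Big({\sum_T}'W(\tau)\Big).
\end{equation}
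Note that the resonant $\tau$ in a unit interval have $\sum'$-measure $\lesssim X^{-0.9}$.

\smallskip
Case 2: $t<X^{1/10}$ and $y\ge1$.

We have $t=\bar x(z)-y+O(1)$. Lemma \ref{diag}(i) gives
$$W(\tau)\lesssim e^{-\tau/2}\max(e^t,e^{0.9t}),\qquad\tau\ge0.9 .$$
So the left-hand side of \eqref{goal} is $\lesssim X^{-0.9}\max(e^t,e^{0.9t})$.

Lemma \ref{diag}(ii) with $N=1$ gives $W(1-\gamma)\gtrsim\gamma e^{(1-\gamma)t}$. If $t\ge0$, we sum over $X^{-1/10}\le\gamma\le2X^{-1/10}$ and get $\sum'W\gtrsim X^{-1/5}e^t$. If $t<0$, we sum over $1/4\le\gamma\le1/2$ and get $\sum'W\gtrsim e^{0.9t}$. Thus \eqref{goal} holds.

\smallskip
Case 3: $t<X^{1/10}$ and $y<1$.

Then $x=x(z)\le X^{1/10}+2$. Put
$$I=\int_0^\infty(1+\tau)^{n-2}e^{-\tau y}(e^x+\tau/X)\,d\tau .$$
The integrand varies by a bounded factor on each unit interval. By Lemma \ref{diag}(i) and Lemma \ref{mass}(iii), the left-hand side of \eqref{goal} is $\lesssim X^{-0.88}I$.

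On the other hand, let $\tau=N-\gamma$. Lemma \ref{diag}(ii) gives $\KK_\tau(z)\gtrsim X^{-1/10}e^x$ for $X^{-1/10}\le\gamma\le2X^{-1/10}$, and $\KK_\tau(z)\gtrsim\tau/X$ for $1/4\le\gamma\le1/2$. Summing over these $\gamma$ and all $N\ge1$, we get $\sum'W\gtrsim X^{-1/5}I$. This proves \eqref{goal}, and completes the proof of Proposition \ref{key}.
\end{proof}

\subsection{Construction of the domains}\label{end}
In both constructions below, $u$ and $\nabla u$ have a bound and a modulus of continuity that are fixed in advance. This has two consequences. First, condition $\mathfrak b)$ of Definition \ref{model} holds as soon as $Q$ is small enough in terms of $X$. Second, we can fix integers $X_j\to\infty$ for which the quantity in Proposition \ref{key}(c) is at most $4^{-j}$.

We use points $0<z_j\le4^{-j}$ with $z_{j+1}\le z_j/4$. The discs $\Delta_j=\Delta(z_j,z_j/4)$ are then disjoint. With $\Phi$ the model of size $X_j$, put
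$$\eta_j(z)=\frac1{m_jr_j^2}\,\Phi_{z\bar z}\Big(\frac{z-z_j}{r_j}\Big),\qquad Q_j=\Delta(z_j,r_jX_j^2).$$
Let $\chi_j$ be a rescaled copy of a fixed cutoff, with values in $[0,1]$, equal to $1$ on $Q_j$ and supported in $2Q_j$. We will have $2Q_j\subset\Delta_j$. Condition $\mathfrak a)$ holds if $\varphi_{z\bar z}=\eta_j$ on $Q_j$ and $m_j\ge X_j^3$ is a multiple of $X_j$.

\begin{proof}[Proof of Theorem \ref{rough}]
Take $z_j=4^{-j}$ and $r_j=(2X_jm_j)^{-1/2}$, where $m_j$ is a large multiple of $X_j$. Then $\eta_j\ge2$, so
$$g_j=\chi_j\big(\eta_j-(1-|z|^2)^{-2}\big)\ge0 .$$
Let $u_j=\pi^{-1}g_j*\log|\cdot|^2$, so that $(u_j)_{z\bar z}=g_j$.

For fixed $j$, the functions $g_j(z_j+r_j\,\cdot)$ stay bounded in $C_c^\infty$ as $m_j\to\infty$. Hence, on $\Delta(0,2)$,
$$|u_j|\le C_jr_j^2\log\frac1{r_j},\qquad|\nabla u_j|\le C_jr_j,\qquad|\nabla^2u_j|\le C_j\min\Big(1,\frac{r_j^2}{|z-z_j|^2}\Big).$$
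By concavity of $\omega$, the $\omega$-seminorm of $\nabla u_j$ is $\lesssim C_jr_j/\omega(r_j)$, which tends to $0$. So $u_j\to0$ in $C^{1,\omega}$, in $W^{2,j+1}$, and in $C^j$ outside $\Delta_j$.

Given $0<\epsilon<1$, choose $m_j$ so large that these three norms are at most $\epsilon2^{-j}$ and that $Q_j$ is as small as required above. Put $u=\sum_ju_j$. Then $u$ is subharmonic, lies in $W^{2,q}$ for all $q<\infty$, and satisfies $\|u\|_{C^{1,\omega}}\le\epsilon$. The complex Hessian of $\rho$ at a vector $(\xi,\xi')\in\C\times\C^{n-1}$ is
$$|\xi|^2+e^u|\xi'+u_z\xi w|^2+e^u|w|^2u_{z\bar z}|\xi|^2\gtrsim|\xi|^2+|\xi'|^2 .$$
So $D$ is strongly pseudoconvex. By construction, $\varphi$ contains the model of size $X_j$ on $Q_j$ for every $j$.

We now derive (1)--(3) from this last property alone. Statement (3) follows from Proposition \ref{key}(b) and duality.

Let $b_j,F_j,G_j$ be given by Proposition \ref{key}, with $\|F_j\|_{L^2}=\|G_j\|_{L^2}=1$. We claim that
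\begin{equation}\label{bj}
\|b_j\|_\PP+\|b_j\|_{\mathcal B}+\|b_j\|_{L^2}\lesssim4^{-j}.
\end{equation}
Only the middle term needs comment. Large balls are controlled by the $L^2$ norm. Consider a ball $B((z,w),r)$ of small radius that meets the support of $b_j$. Since $bD$ is of class $C^1$, its measure is $\approx r^{2n}$. For each $z'$, its slice over $z'$ lies in a set of the form $\{|w'-w|<r,\ |\operatorname{Im}(\bar w\cdot w')-c|\lesssim r^2\}$ on a sphere of radius $\approx1$. The slice therefore has measure $\lesssim r^{2n-2}$. So the oscillation of $b_j$ on the ball is at most a constant times its oscillation on $\Delta(z,r)$. This proves \eqref{bj}.

By \eqref{bj}, both $b=\sum_j2^jb_j$ and $b'=\sum_jb_j$ belong to ${\rm VMO}_\PP\cap{\rm VMO}_{\mathcal B}$. Also $|b'|\le1$. Since $\Sz G_j=0$ and $G_j$ is supported over $Q_j$,
$$|\langle[b,\Sz]F_j,G_j\rangle|=2^j|\langle b_j\Sz F_j,G_j\rangle|\gtrsim2^j .$$
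This proves (1). In the same way, $\|[b',\Sz]F_j\|_{L^2}\gtrsim1$. The $F_j$ have disjoint supports and so tend weakly to $0$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Using a dyadic partition of unity, choose a smooth function $\eta_0$ on $\D$ with the following properties. It is flat at $0$ and positive elsewhere, and $\eta_0(z)\ge\mathfrak f(|z|)$ near $0$. It is at most $2$ for $|z|\le1/2$, and equals $(1-|z|^2)^{-2}$ for $|z|\ge1/2$.

Take $r_j=z_j/(8X_j^2)$ and $m_j=X_j\lceil z_j^{-j-3}\rceil$. With constants depending only on $j$,
$$\eta_j\ge c_jz_j^{j+1},\qquad\|\chi_j\eta_j\|_{C^j}+\|\chi_j\eta_0\|_{C^j}\le C_jz_j .$$
We choose the $z_j$ successively, so small that $C_jz_j\le2^{-j}$, that $\eta_j\ge\mathfrak f(|z|)$ on $\Delta_j$, and that the requirements on $m_j$ and $Q_j$ are met. Then
$$\eta=\eta_0+\sum_j\chi_j(\eta_j-\eta_0)$$
is smooth and positive for $z\ne0$. It is at least $\mathfrak f(|z|)$ near $0$, and at most $3$ for $|z|\le1/2$.

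Let $u=\pi^{-1}\big(\eta-(1-|z|^2)^{-2}\big)*\log|\cdot|^2$, the density being extended by zero. This function is smooth, and its $C^{1,1/2}(\overline\D)$ norm has an absolute bound. We have $\varphi_{z\bar z}=\eta$, so $\varphi$ contains the model of size $X_j$ on $Q_j$ for every $j$. Hence (1)--(3) hold, as in the previous proof.

It remains to check the Levi form. At boundary points with $w=0$, the function $\rho$ is strictly plurisubharmonic. At the others we use the defining function $\log|w|^2+\varphi(z)$. Its complex Hessian is $\eta|\xi|^2+|\xi'_\perp|^2/|w|^2$, where $\xi'_\perp$ is the part of $\xi'$ orthogonal to $w$. A complex tangent vector is determined by $\xi$ and $\xi'_\perp$, and for $|z|\le1/2$ its length is $\approx|\xi|+|\xi'_\perp|$. The assertions follow.
\end{proof}

\section{The commutator on a domain of finite type in $\C^3$}

\subsection{Preliminaries}
Let $D$ and $b$ be as in Theorem \ref{finite}. Put
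$$r_1=|z_1|^2,\qquad r_2=|z_2|^2,\qquad h=r_1^6+r_2^6+r_1^3r_2^2,\qquad\xi=3\log r_1-2\log r_2 .$$
Then $D=\{|w|^2+h<1\}$ and $b=\log(1+|\xi|)$. The defining function is a plurisubharmonic polynomial with nonvanishing gradient on $bD$. So $D$ is of finite type by \cite{DF}.

As in Section 2, $d\sigma\approx dV(z)\,d\arg w$. The monomials form an orthogonal basis of $H^2(bD)$. If $e$ is the normalised monomial $z_1^iz_2^jw^k$, then the law of $(r_1,r_2)$ under $|e|^2d\sigma$ is comparable to the normalisation of
\begin{equation}\label{mono}
r_1^ir_2^j(1-h)^k\,1_{\{h<1\}}\,dr_1\,dr_2 .
\end{equation}
In the variables $(\log r_1,\log r_2)$ the function $h$ is convex, so the measure \eqref{mono} is log-concave. By Pr\'ekopa's theorem, $\xi$ has a log-concave density under it.

We recall that a log-concave density on $\mathbb R$ with mean $\mu$ and variance $s^2$ is bounded by $Cs^{-1}e^{-c|\xi-\mu|/s}$, with absolute constants.

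\subsection{Boundedness of $[b,\Sz]$ and the oscillation of $b$}

\begin{proof}[Proof of Theorem \ref{finite}]
Boundedness: Fix a normalised monomial $e$, and let $d=\mathbb E|\xi|$ under the normalised measure \eqref{mono}. We have $d\le|\mu|+s$. So the bound just recalled shows that the density of $\xi$ is $\lesssim1/d$ on $[-d/2,d/2]$. Together with Markov's inequality this gives
$$\mathbb P\big(\big|\log(|\xi|/d)\big|>M\big)\lesssim e^{-M}.$$
Since $|b-\log(1+d)|\le|\log(|\xi|/d)|$, there is a real constant $c_e$ with $\|(b-c_e)e\|_{L^2}\lesssim1$. Taking $e$ constant, we see that $b\in L^2(bD)$.

Both $b$ and $\Sz$ are invariant under the action of the torus $\mathbb T^3$. On each isotypic subspace of $L^2(bD)$, the projection $\Sz$ is either zero or the projection onto a single monomial $e$. In the latter case the commutator acts by
$$F\mapsto\langle F,e\rangle(b-c_e)e-\langle F,(b-c_e)e\rangle e .$$
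These operators are uniformly bounded, so $[b,\Sz]$ is bounded.

\smallskip
Oscillation: Let $N_{i,k}=\|z_1^iw^k\|_{L^2}^2$. For $k\ge1$ we use $(1-h)^k\le e^{-kh}$ and drop one term of $h$. This gives
\begin{align*}
N_{0,k}&\lesssim\int_0^\infty\!\!\int_0^\infty e^{-k(r_2^6+r_1^3r_2^2)}dr_1dr_2\approx k^{-7/18},\\
N_{1,k}&\lesssim\int_0^\infty\!\!\int_0^\infty r_1e^{-k(r_1^6+r_1^3r_2^2)}dr_2dr_1\approx k^{-7/12}.
\end{align*}
For $K\ge1$ consider the boxes
\begin{align*}
V_K&=\{K^{2/9}r_1\in[\tfrac14,\tfrac12],\ K^{1/6}r_2\in[\tfrac14,\tfrac12]\},\\
V'_K&=\{K^{1/6}r_1\in[\tfrac14,\tfrac12],\ K^{1/4}r_2\in[\tfrac14,\tfrac12]\}.
\end{align*}
On both boxes $h\le1/(2K)$. Integrating over $V_{k+1}$ and $V'_{k+1}$, we get
$$N_{0,k}\gtrsim(k+1)^{-7/18},\qquad N_{i,k}\ge c_i(k+1)^{-(i+1)/6-1/4}.$$
The same computation shows that, for $K\le k\le2K$, a fixed fraction of the mass of $w^k$ lies over $V_K$. Likewise, a fixed fraction of the mass of $z_1w^k$ lies over $V_K'$.

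Let $K$ be large, and let $a=(z_1,0,w)$ with $|z_1|^2=r=K^{-7/36}$ and $|w|^2=e^{-1/K}$. Then $a\in D$ and
$$S(a,a)=\sum_{i\ge0}T_ir^i,\qquad T_i=\sum_{k\ge0}\frac{e^{-k/K}}{N_{i,k}} .$$
The lower bounds for $N_{i,k}$ give $T_ir^i\lesssim K^{25/18}$ for $0\le i<300$.

To handle the other terms, replace $r$ by $r'=(4K)^{-1/6}$. The resulting point $a'$ has distance $\gtrsim1/K$ from $bD$. Since $\|F\|_{L^2(D)}\lesssim\|F\|_{L^2(bD)}$ for $F\in H^2(bD)$, the mean value inequality gives $S(a',a')\lesssim K^6$. Hence
$$\sum_{i\ge300}T_ir^i\lesssim K^6(r/r')^{300}\lesssim1,\qquad\text{and so}\qquad S(a,a)\lesssim K^{25/18}.$$

On $\mathbb T^3$-invariant sets, $\PP_a$ is the average of the measures $|z_1^iw^k|^2d\sigma/N_{i,k}$ with weights $r^ie^{-k/K}/(N_{i,k}S(a,a))$. By the upper bounds for $N_{0,k}$ and $N_{1,k}$, the terms with $K\le k\le2K$ have total weight $\gtrsim1$, both for $i=0$ and for $i=1$. Therefore $\PP_a(V_K)\gtrsim1$ and $\PP_a(V_K')\gtrsim1$.

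Finally, $\xi=-\frac13\log K+O(1)$ on $V_K$, while $\xi=O(1)$ on $V'_K$. So $\|b\|_\PP\gtrsim\log\log K$ for all large $K$, and $b\notin{\rm BMO}_\PP$.
\end{proof}

\section{A remark on the commutator of the Bergman projection}

We now explain Remark \ref{remB}. Let $\mathbf B$ be the Bergman projection of $D$. Let $\|b\|_{\rm Ber}$ be defined like $\|b\|_\PP$, with the normalised Bergman kernels and volume measure in place of $k_a$ and $\sigma$. This is the Berezin mean oscillation, which characterises bounded commutators on bounded symmetric domains \cite{BBCZ}.

\begin{theorem}
Let $D$ be one of the domains constructed for Theorems \ref{rough} and \ref{smooth}. Then $\mathbf B$ is bounded on $L^p(D)$, $1<p<\infty$, only for $p=2$. There are real symbols $b\in L^2(D)$ and $b'\in L^\infty(D)$, both limits in $\|\cdot\|_{\rm Ber}$ of functions smooth on $\overline D$, such that $[b,\mathbf B]$ is unbounded and $[b',\mathbf B]$ is not compact on $L^2(D)$.
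\end{theorem}

\begin{proof}
Let $q$ be a homogeneous polynomial of degree $k-n+1$. Integration over the fibres gives
$$\|fq\|^2_{L^2(D)}=\frac1{2k}\int_{|\theta|=1}|q|^2d\theta\int_\D|f|^2e^{-k\varphi}dA .$$
So \eqref{lift} and \eqref{mix0} hold for $\mathbf B$, with $J=1$, with $k\ge n-1$, and with $\binom k{n-1}$ in place of $\binom k{n-2}$. The $L^p(D)$ norm of $fq$ splits into factors as before.

The proof of Proposition \ref{key} used only these facts about the projection. It therefore applies to $\mathbf B$, with $c(\tau)\approx\tau^{n-1}$. The inequality used to choose the signs holds for at least two thirds of all choices, so the same signs serve for $\Sz$ and $\mathbf B$. Taking the $X_j$ large enough for both versions of the proposition, we conclude as in Subsection \ref{end}.
\end{proof}

\end{document}
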